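\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\VP}{\mathrm{VP}^0}
\newcommand{\VNP}{\mathrm{VNP}^0}

\title{Numbers for which subtraction saves many steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau(n)$ be the length of the shortest straight-line program that builds $n$ from $1$ by addition, subtraction and multiplication, and let $\tau_+(n)$ be the length needed when subtraction is forbidden. Saranurak and Jindal exhibited a gap of one step between these quantities and asked for a gap that grows. We show that for every large $t$ some $n$ has $\tau(n)\le t$ and $\tau_+(n)>t+10^{-6}t/\ln t$. We also prove that the values of $\tau_+(n)-\log_2\log_2 n$ are well-ordered, so that the gap tends to infinity along the numbers $2^{2^k}-1$, and that for almost all $a$ a subtraction-free program for $2^a-1$ needs unboundedly many additions. Finally, we show that a superpolynomial gap would imply the constant-free form of Valiant's hypothesis.
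\end{abstract}

\maketitle

\section{Introduction}

A \emph{straight-line program} of length $r$ for an integer $n$ is a sequence $1=a_0,a_1,\dots,a_r=n$ in which every term after the first is the sum, difference or product of two earlier terms, possibly equal. We call a program without subtractions a \emph{chain}. For $n\ge1$, let $\tau(n)$ and $\tau_+(n)$ be the least length of a program and of a chain for $n$. For example, $\tau(14)=4$, attained by $1,2,4,16,14$, whereas $\tau_+(14)=5$, attained by $1,2,3,4,7,14$. The function $\tau$ is central to the work of Shub and Smale \cite{SS} on $\mathrm{P}\ne\mathrm{NP}$ over $\mathbb{C}$. Chains were studied by Bahig \cite{Bahig} under the name of addition-multiplication chains.

Repeated squaring is the fastest way to grow, and so
\[
1+\log_2\log_2 n\le\tau(n)\le\tau_+(n),\qquad n\ge2.
\]
Typical numbers lie far above this bound: both functions have order $\log n/\log\log n$ for almost all $n$ (see \cite{Moreira,SJ}).

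For polynomials, Valiant \cite{Valiant} proved that subtraction can shorten a computation exponentially. Such proofs rely on the fact that a monomial, once formed, is never cancelled. Nothing of the kind holds for the digits of an integer, because of carries. Saranurak and Jindal \cite{SJ} raised the corresponding question for integers.

\begin{prob}\label{prob-poly}
Is $\tau_+(n)$ bounded by a polynomial in $\tau(n)$?
\end{prob}

They suspected that it is not. They observed that a positive answer would put PosSLP, the problem of deciding whether a program computes a positive number \cite{ABKM}, in the polynomial hierarchy. In the negative direction they showed that
\[
\tau(2^{2^k}-1)\le k+2,\qquad \tau_+(2^{2^k}-1)\ge k+3
\]
for infinitely many $k$, by ruling out chains with at most three additions. They posed the following as the next step.

\begin{prob}\label{prob-gap}
Find numbers $n$ for which $\tau_+(n)-\tau(n)$ grows without bound.
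\end{prob}

We know of no earlier proof of a gap exceeding a constant. This paper solves Problem~\ref{prob-gap}.

\subsection{Main Results}

The gap we obtain is within a logarithmic factor of the whole length of the program.

\begin{thm}\label{thm-gap}
For every sufficiently large integer $t$ there is a positive integer $n$ with
\[
\tau(n)\le t\qquad\text{and}\qquad \tau_+(n)>t+10^{-6}\frac{t}{\ln t}.
\]
\end{thm}

In particular $\tau_+(n)-\tau(n)\gg\log\log n/\log\log\log n$ for infinitely many $n$. The proof is completed in Section~\ref{sec-gap}. It compares how many numbers the two models reach when nearly every step has to be a squaring. We measure this with the following quantity.

\begin{defn}
The \emph{defect} of an integer $n\ge2$ is
\[
\delta(n)=\tau_+(n)-1-\log_2\log_2 n.
\]
\end{defn}

Theorem~\ref{thm-gap} does not name a particular number. A structural property of the defect supplies explicit examples.

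\begin{thm}\label{thm-wo}
(1) The set $\{\delta(n):n\ge2\}$ is well-ordered.

(2) As $k\to\infty$, we have $\tau_+(2^{2^k}-1)-k\to\infty$.
\end{thm}

We prove this in Section~\ref{sec-wo}.

If multiplications are free and only additive steps are counted, then Problem~\ref{prob-poly} has a negative answer, and indeed no bound of any kind holds. Every number $2^a-1$ has a program with one addition and one subtraction. In Section~\ref{sec-add} we show the following.

\begin{thm}\label{thm-add}
Fix $s\ge1$ and $\varepsilon>0$. The number of positive integers $a\le H$ for which $2^a-1$ has a chain with at most $s$ additions is $O_{s,\varepsilon}(H^\varepsilon)$.
\end{thm}

We do not settle Problem~\ref{prob-poly} itself. Our last result, proved in Section~\ref{sec-val}, shows that the expected answer would separate the constant-free versions of Valiant's classes.

\begin{thm}\label{thm-val}
If $\VP=\VNP$, then $\tau_+(n)$ is bounded by a polynomial in $\tau(n)$.
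\end{thm}

\subsection{Discussion}

The device of subtracting the size bound from a complexity measure and studying the remaining defect is due to Altman and Zelinsky \cite{AZ}, for integer complexity. Altman \cite{Altman} proved that the defects of addition chains are well-ordered, and noted that the numbers $2^k-1$ destroy this property once subtraction is allowed. His proof bounds the number of nonzero binary digits in terms of the defect. No such bound holds here, and we use a monotonicity argument instead. Counting addition chains by their non-doubling steps goes back to Erd\H{o}s \cite{Erdos}; see \cite{DDV} for recent work. Our count has to be accurate to a small constant factor per step.

Two questions remain short of Problem~\ref{prob-poly}. The first is whether $\limsup\tau_+(n)/\tau(n)>1$. The second is the true size of $\tau_+(2^{2^k}-1)$, which is at most $2k$ by \cite{SJ}.

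\section{Chains of small defect}

\subsection{Fast and slow steps}

In a shortest chain for $n\ge2$ the terms are distinct, every term exceeds its two operands, and every term except $n$ is used as an operand. Such a chain may therefore be listed in increasing order.

\begin{defn}
A \emph{normal chain} for $n$ is a shortest chain
\[
1=a_0<a_1=2<\dots<a_r=n
\]
whose sum of terms is as large as possible, together with a choice of representation $a_i=a_u+a_v$ or $a_i=a_ua_v$, with $v\le u<i$, for each $i\ge1$. If $a_2=4$ we choose $a_2=a_1a_1$.
\end{defn}

We fix one normal chain for each $n$. Put $\ell_i=\log_2a_i$, and define the \emph{cost} of step $i\ge2$ to be
\[
d_i=1-\log_2(\ell_i/\ell_{i-1}).
\]
Since $a_{i-1}<a_i\le a_{i-1}^2$ we have $0\le d_i<1$, and the costs add up to $\delta(n)$.

\begin{defn}
For $i\ge2$, the step $i$ and the term $a_i$ are \emph{fast} if $\ell_i\ge\frac95\ell_{i-1}$, and \emph{slow} otherwise. A slow term is \emph{reused} if it is an operand of a slow step.
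\end{defn}

\begin{prop}\label{prop-steps}
(1) Every slow step costs more than $1/7$. Hence there are at most $7\delta(n)$ slow steps.

(2) Let $i$ be a fast step, and let $p$ be the last fast step before it, or $p=1$ if there is none. Then step $i$ is a product, and both its operands are among $a_p,\dots,a_{i-1}$.

(3) With the same notation, suppose that $p<j<i$ and that $a_j$ is not reused. Then $a_j$ is an operand of step $i$. If moreover step $j$ is a product, then $a_i=a_j^2$.
\end{prop}

\begin{proof}
(1) We have $\log_2(10/9)>1/7$.

(2) If $a_{i-1}\ge3$, a sum satisfies $\ell_i\le\ell_{i-1}+1<\frac95\ell_{i-1}$. If $a_{i-1}=2$, the only fast term is $4=2\cdot2$. So step $i$ is a product, and each of its operands $b$ satisfies
\begin{equation}\label{eq-operand}
\log_2b\ge\ell_i-\ell_{i-1}\ge\tfrac45\ell_{i-1}.
\end{equation}
On the other hand $\ell_{p-1}\le\frac59\ell_p\le\frac59\ell_{i-1}$.

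(3) The term $a_j$ is an operand of some step, which must be fast. By (2), it is an operand of step $i$ and of no other. Suppose that $a_j=a_ua_v$ with $v\le u$, and that $a_i=a_jb$ with $b\ne a_j$. Delete $a_j$ and insert $a_ub$ just before $a_i=(a_ub)a_v$. This gives a chain of the same length. By \eqref{eq-operand} we have $\log_2b>\frac12\ell_j\ge\ell_v$, so the sum of the terms has increased, contrary to normality.
\end{proof}

\subsection{Well-ordering}\label{sec-wo}

By Proposition~\ref{prop-steps}(2), a fast step squares the preceding term unless that term is slow. A chain of bounded defect thus consists of runs of squarings and boundedly many other steps.

\begin{proof}[Proof of Theorem~\ref{thm-wo}]
(1) Suppose that $\delta(n_1)>\delta(n_2)>\cdots$. In each normal chain mark $a_0$, $a_1$ and the last term. For every $i\ge2$ with $a_i\ne a_{i-1}^2$, also mark $a_i$, its operands, and $a_{i-1}$. There are at most $14\delta(n_1)$ such $i$, so the number of marked terms is bounded.

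Each marked term other than $a_0$ is of one of two kinds. The terms $a_1$ and $a_i\ne a_{i-1}^2$ directly follow a marked term, and are sums or products of marked terms. Each of the others arises from the previous marked term by some number $\rho\ge1$ of squarings. Let the \emph{shape} of the chain record the kinds, together with the operations and operands for the first kind, but not the numbers $\rho$.

Only finitely many shapes occur. By Dickson's lemma, our sequence contains a number $n$ and a later number $n'$ with the same shape, such that each $\rho$ for $n$ is at most the corresponding $\rho$ for $n'$.

Raising one $\rho$ by $1$ replaces each marked term $w$ by a number at most $w^2$. This follows by induction along the marked terms, using $x^2+y^2\le(x+y)^2$ for the sums. We pass from $n$ to $n'$ by $g=\tau_+(n')-\tau_+(n)$ such moves, so $n'\le n^{2^g}$. This says that $\delta(n')\ge\delta(n)$, a contradiction.

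(2) Otherwise the nonnegative integer $\tau_+(2^{2^k}-1)-k$ takes some value $c$ infinitely often. For those $k$ the defect of $2^{2^k}-1$ is
\[
c-1-\log_2\bigl(2^{-k}\log_2(2^{2^k}-1)\bigr).
\]
This strictly decreases with $k$, because $x^2-1>(x-1)^2$ for $x>1$. That contradicts (1).
\end{proof}

\section{The Counting Method}

Let $C(r,\Delta)$ be the number of $n\ge2$ with $\tau_+(n)\le r$ and $\delta(n)\le\Delta$. The following bound is the main ingredient of Theorem~\ref{thm-gap}. It has two free parameters, $y$ and $D$.

\begin{thm}\label{thm-count}
Let $r,D\ge1$ be integers, let $\Delta\ge0$ and $0<y\le1$, and put $E=(r/D+1)\log_2(D+1)$. Then
\[
\ln C(r,\Delta)\le(\Delta+E)\ln\frac1y+\frac74r(r+1)y+4536\,\Delta ry+324\,Dry^{1/7}+\ln r.
\]
\end{thm}

What matters in the application is that the coefficient $7/4$ is less than $2$. We first prove a lemma on costs, and then describe an encoding of normal chains.

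\subsection{A lemma on far steps}

Call a slow step \emph{near} if it is a product $a_ua_v$ with $0\le u-v<D$, and \emph{far} otherwise. In particular all slow sums are far. On average a far step costs almost $1$.

\begin{lem}\label{lem-far}
If a normal chain for $n$ of length at most $r$ has $f$ far steps and $h$ near steps, then $f+h/7\le\delta(n)+E$.
\end{lem}

\begin{proof}
Cover the steps $i\ge2$ by at most $r/D+1$ disjoint intervals $m<i\le m+D$, with $m\ge1$. A far step $i$ in such an interval satisfies $\ell_i\le\ell_{i-1}+\ell_m$. For a sum this holds because $\ell_m\ge1$, and for a product because $v\le i-1-D<m$.

Go through the interval in order, and let $P$ be the product of the ratios $\ell_i/\ell_{i-1}$ over the far steps met so far. Initially $P=1$. Just before a far step $i$ we have $\ell_{i-1}\ge P\ell_m$, so this step raises $P$ to at most
\[
P(1+\ell_m/\ell_{i-1})\le P+1.
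\]
At the end $P\le D+1$. Taking logarithms and summing over the intervals gives $\sum_{i\text{ far}}(1-d_i)\le E$. The lemma follows, since near steps cost more than $1/7$ and the total cost is $\delta(n)$.
\end{proof}

\subsection{Encoding a normal chain}

We give each slow term a \emph{label} from $\{1,\dots,5\}$, subject to these rules:
\begin{itemize}
\item a product that is not reused gets the label $1$;
\item a sum that is not reused gets $1$ or $2$;
\item a reused term gets $3$, $4$ or $5$.
\end{itemize}

\begin{lem}\label{lem-labels}
The labels can be assigned so that each fast term is determined by the earlier terms, together with the operations and labels of the earlier slow terms.
\end{lem}

\begin{proof}
Let $i$ and $p$ be as in Proposition~\ref{prop-steps}. Suppose that $w$ of the slow terms $a_{p+1},\dots,a_{i-1}$ are reused. At most two are not, and that proposition limits the possibilities for $a_i$ as follows.

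If all are reused, there are at most $\binom{w+2}{2}\le3^w$ possibilities. If exactly one is not reused and it is a sum, there are at most $w+2\le2\cdot3^w$. If exactly one is not reused and it is a product, or if two are not reused, there is one.

In each case these terms have at least as many permitted labellings as there are possibilities for $a_i$. Fix an injection from possibilities to labellings for each pattern of operations and reused terms. The pattern can be read from the operations and labels, so $a_i$ can be recovered. Slow terms with no fast term after them are given any permitted labels.
\end{proof}

Consider a normal chain of length $r'\le r$ for a number of defect at most $\Delta$. A \emph{slot} is a triple $(u,v,\circ)$ with $0\le v\le u<r'$ and $\circ\in\{+,\times\}$. A slow step $a_u\circ a_v$ \emph{occupies} the slot $(u,v,\circ)$, and different steps occupy different slots. Divide the slots into four classes:
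\begin{enumerate}
\item product slots with $u-v<D$;
\item all other slots for which $a_u$ or $a_v$ is slow;
\item the remaining sum slots;
\item the remaining product slots.
\end{enumerate}
There are at most $7\Delta$ slow terms, so these classes have sizes at most
\begin{equation}\label{eq-lengths}
Dr,\qquad\lfloor14\Delta r\rfloor,\qquad r(r+1)/2,\qquad r(r+1)/2.
\end{equation}
List each class in lexicographic order. For each slot write the label of the step that occupies it, or a blank if there is none. Pad the resulting four words with blanks to the lengths \eqref{eq-lengths}. These words form the \emph{code} of the chain.

\begin{lem}\label{lem-decode}
The code and the length $r'$ determine $n$.
\end{lem}

\begin{proof}
Suppose that $i\ge2$ and that $a_0,\dots,a_{i-1}$ are known. Their values show which of them are slow, so the class of every slot with $u\le i-1$ is known. These slots correspond to initial segments of the four words. Hence we know the value, operation and label of every slow term whose operands are among $a_0,\dots,a_{i-1}$.

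Call such a term \emph{pending} if it exceeds $a_{i-1}$. If $a_i$ is slow, it is the least pending term and is smaller than $a_{i-1}^{9/5}$. If $a_i$ is fast, no pending term is smaller than $a_{i-1}^{9/5}$. So we can tell the two cases apart. In the first we have found $a_i$, and in the second Lemma~\ref{lem-labels} determines it.
\end{proof}

\subsection{Proof of the counting theorem}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
Give each blank the weight $1$. Give a label in the first, second, third or fourth word the weight
\[
144y^{1/7},\qquad144y,\qquad y,\qquad y
\]
respectively, and divide this by $12$ if the label is $3$, $4$ or $5$. The weight of a code is the product of the weights of its letters.

Every reused term is an operand of a step recorded in one of the first two words, and each step has two operands. So the factors $144$ make up for all the divisions by $12$. The first word records the near steps and the other three record the far steps. By Lemma~\ref{lem-far}, the code of each number counted by $C(r,\Delta)$ has weight at least
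\[
y^{f+h/7}\ge y^{\Delta+E}.
\]

On the other hand, the label $2$ never appears in the fourth word. Since $2+\frac3{12}=\frac94$ and $1+\frac3{12}=\frac54$, the total weight of all possible codes is at most
\[
(1+324y^{1/7})^{Dr}\,(1+324y)^{14\Delta r}\,
\bigl(1+\tfrac94y\bigr)^{r(r+1)/2}\bigl(1+\tfrac54y\bigr)^{r(r+1)/2}.
\]
By Lemma~\ref{lem-decode} each code belongs to at most $r$ numbers. The theorem follows from $\ln(1+x)\le x$.
\end{proof}

\section{Numbers computed with subtraction}\label{sec-gap}

We now construct more numbers than Theorem~\ref{thm-count} permits.

\subsection{A family of programs}

\begin{prop}\label{prop-family}
Let $k\ge6$, put $M=k-5$, and let $K$ be an integer with $1\le K<M/2$. There are at least $(2M^2-4KM)^K/K!$ integers $n$ with
\[
\tau(n)\le k+K+1\qquad\text{and}\qquad\log_2\log_2n\ge k-1.
\]
\end{prop}

\begin{proof}
Put $x_i=2^{2^i}$ for $0\le i\le5$. For $5\le i<k$, let $x_{i+1}$ be either $x_i^2$ or one of the $4(i-4)$ \emph{perturbed squares}
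\[
x_i(x_i\pm x_j),\qquad(x_i\pm x_j)^2,\qquad 2\le j\le i-3.
\]
Use a perturbed square at exactly $K$ indices. Each takes two steps, so $\tau(x_k)\le k+K+1$. If the indices and their perturbations are selected one at a time, there are always at least $4(1+\dots+M)-4KM\ge2M^2-4KM$ options. So there are at least $(2M^2-4KM)^K/K!$ ways of making the choices.

We claim that $x_{i+1}\ge x_i^{1.9}$ for all $i$. If this holds at all indices below some $i\ge5$, then $x_j\le x_i^{1/6}$ for $j\le i-3$, and therefore
\begin{equation}\label{eq-step}
|\ln x_{i+1}-2\ln x_i|\le3x_i^{-5/6}.
\end{equation}
As $x_i\ge2^{32}$, this gives $x_i^{1.9}\le x_{i+1}\le2x_i^2$, which proves the claim. Summing \eqref{eq-step} with geometric weights, we find
\begin{equation}\label{eq-tail}
|2^{l-k}\ln x_k-\ln x_l|\le3x_l^{-5/6},\qquad5\le l\le k.
\end{equation}
The case $l=5$ yields $\log_2x_k\ge2^{k-1}$.

It remains to see that different choices give different values of $x_k$. The options for $x_{i+1}$ have the form $x_i^2+cx_i+w$, where $0\le w\le x_i/2$ and $c$ runs through the distinct integers $0$, $\pm x_j$, $\pm2x_j$. Any two options differ by at least $x_i/2$, so their logarithms differ by at least $1/(4x_i)$.

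Suppose two sequences of choices first differ at $x_{i+1}$ and have the same $x_k$. By \eqref{eq-tail} with $l=i+1$, the two values of $\ln x_{i+1}$ differ by at most $6x_i^{-3/2}$. This is less than $1/(4x_i)$, a contradiction.
\end{proof}

\subsection{Comparing the counts}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Put $\eta=10^{-5}$. Let $k$ be the largest integer with $k+\lfloor\eta k\rfloor+1\le t$, and set
\[
K=\lfloor\eta k\rfloor,\qquad r=\Bigl\lfloor t+10^{-6}\frac t{\ln t}\Bigr\rfloor,\qquad\Delta=r-k.
\]
Then $t=k+K+O(1)$. Let $\mathcal F$ be the set of numbers given by Proposition~\ref{prop-family}; each has $\tau(n)\le t$. By Stirling's formula,
\[
\ln|\mathcal F|\ge K\ln\frac{2k^2}{K}+K+K\ln(1-2\eta)-o(t).
\]
Since $\ln(8/7)>0.1335$, for large $t$ this gives
\begin{equation}\label{eq-lower}
\ln|\mathcal F|\ge K\ln\frac{7k^2}{4K}+1.133K.
\end{equation}

If $n\in\mathcal F$ has $\tau_+(n)\le r$, then $\delta(n)\le r-1-(k-1)=\Delta$, so $n$ is counted by $C(r,\Delta)$. Apply Theorem~\ref{thm-count} with
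\[
y=\frac{4K}{7k^2},\qquad D=\lceil(\ln t)^2\rceil.
\]
Here $\ln(1/y)=\ln t+O(1)$. The terms $E\ln(1/y)$, $324Dry^{1/7}$ and $\ln r$ are $o(t)$. For large $t$ we also have
\begin{align*}
(\Delta-K)\ln(1/y)&=10^{-6}t+o(t)\le0.101K,\\
\tfrac74r(r+1)y&=(1+\eta)^2K+o(t)\le1.001K,\\
4536\,\Delta ry&=2592\,\eta(1+\eta)K+o(t)\le0.026K.
\end{align*}
Hence
\[
\ln C(r,\Delta)\le K\ln\frac{7k^2}{4K}+1.129K.
\]
Comparing with \eqref{eq-lower}, we see that all but an exponentially small proportion of the members of $\mathcal F$ have $\tau_+(n)\ge r+1$.
\end{proof}

\section{Chains with few additions}\label{sec-add}

Suppose a chain for $N$ has $s$ additions, with results $X_1,\dots,X_s$. Then
\begin{equation}\label{eq-exp}
X_j=\prod_{i<j}X_i^{e_{ji}}+\prod_{i<j}X_i^{e'_{ji}}\quad(1\le j\le s),\qquad N=\prod_{i\le s}X_i^{e_i}
\end{equation}
for a vector $\mathbf e$ of $s^2$ nonnegative integers. The same formulas define a positive analytic function $N(\mathbf e)$ on all of $\R^{s^2}$. We count the integer points on the hypersurface $N(\mathbf e)=2^a-1$, after showing that $a$ cannot vary along an algebraic curve inside it.

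\subsection{A functional lemma}

We use the following theorem of Ax \cite{Ax}. If real analytic functions $z_1,\dots,z_m$ on an interval, with $m\ge1$, are linearly independent over $\Q$ modulo constants, then the field $\R(z_1,\dots,z_m,e^{z_1},\dots,e^{z_m})$ has transcendence degree at least $m+1$ over $\R$. The first half of the next proof is a form of Risch's structure theorem \cite{Risch}.

\begin{lem}\label{lem-curve}
Let the coordinates of $\mathbf e(x)$ be real analytic functions on an open interval, algebraic over $\R(x)$. Then $N(\mathbf e(x))$ is not identically equal to $2^x-1$.
\end{lem}

\begin{proof}
Form a list $W_1,\dots,W_L$ of positive analytic functions of $x$. Begin with $W_1=2^x$. Then, for each $j$ in turn, list the two products in the formula for $X_j$, followed by $X_j$. End with the product $W_L=N(\mathbf e(x))$. Put $z_l=\ln W_l$ and
\[
F_l=\R(z_1,\dots,z_l,W_1,\dots,W_l).
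\]
Let $m_l$ be the dimension of the $\Q$-span of $z_1,\dots,z_l$ modulo constants. Note that $x\in F_1$ and $m_1=1$.

Let $l\ge2$. If $W_l$ is a sum then $W_l\in F_{l-1}$, and if it is a product then $z_l$ is algebraic over $F_{l-1}$. So the transcendence degree grows by at most one at each stage. If $m_l=m_{l-1}$ it does not grow, since then
\begin{equation}\label{eq-monomial}
W_l=c\prod_{i<l}W_i^{r_i},\qquad c>0,\quad r_i\in\Q.
\end{equation}
Thus $F_l$ has transcendence degree at most $m_l+1$, and by Ax's theorem equality holds for every $l$. It follows that a product $W_l$ with $m_l>m_{l-1}$ is transcendental over $F_{l-1}$. Call these products, together with $W_1$, \emph{free}. The free functions are algebraically independent over $\R$.

Every function on the list that is not free is a sum of two earlier ones or has the form \eqref{eq-monomial}. Replace the free functions by variables $Y_1,\dots,Y_p$, with $Y_1$ in place of $W_1$. These formulas then express $W_L$ through a function $G(Y)$ that is algebraic, analytic and positive on the whole orthant $(0,\infty)^p$.

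The function $G_0=G-Y_1+1$ is positive where $Y_1=1$, so it is not identically zero. Choose a nontrivial relation $\sum_iP_i(Y)G_0^i=0$ of least degree, with polynomials $P_i$. The analytic functions on the orthant form an integral domain, so $P_0\ne0$. If $W_L=W_1-1$ identically, then $G_0$ vanishes when the free functions are substituted, and hence so does $P_0$. This contradicts their algebraic independence.
\end{proof}

\subsection{Counting the exponents}

We need the theorem of Pila and Wilkie \cite{PW} in the form given by Pila \cite[Theorem 3.6]{Pila}. Let $Z\subseteq\R^m$ be definable in an o-minimal structure. Then the rational points of $Z$ of height at most $H$ lie in $O_{Z,\varepsilon}(H^\varepsilon)$ blocks contained in $Z$. Here a \emph{block} is a connected definable set, regular of some dimension $k$ at each of its points, which is contained in a semialgebraic set that is also everywhere regular of dimension $k$. In particular a block is locally semialgebraic.

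\begin{proof}[Proof of Theorem~\ref{thm-add}]
Delete unused steps, so that every term of the chain is at most $2^a-1$. It suffices to treat chains that then have exactly $s$ additions. As each $X_i$ is at least $2$, all exponents in \eqref{eq-exp} are at most $a$. So each $a\le H$ under consideration gives an integer point of height at most $H$ on
\[
Z=\{(\mathbf e,a)\in\R^{s^2+1}:N(\mathbf e)=2^a-1\}.
\]
This set is definable in the real exponential field, which is o-minimal \cite{Wilkie}.

It is now enough to show that $a$ is constant on each block contained in $Z$. If it were not, then by connectedness it would fail to be locally constant. The block would then contain a semialgebraic path along which $a$ varies. A suitable piece of this path has the form $(\mathbf e(x),x)$ with $\mathbf e(x)$ analytic and algebraic. Lemma~\ref{lem-curve} rules this out.
\end{proof}

\section{Superpolynomial gaps and Valiant's hypothesis}\label{sec-val}

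A \emph{constant-free circuit} builds a polynomial from variables and the constant $1$ using $+,-,\times$. Its \emph{formal degree} is computed by assigning $1$ to the inputs, taking maxima at additive gates and adding at products. The class $\VP$ consists of the families having such circuits of polynomial size and formal degree. The class $\VNP$ consists of the sums of these over all Boolean values of some of the variables. We use three known facts.
\begin{enumerate}
\item[(a)] Finding a given binary digit of the integer computed by a given program is a problem in the counting hierarchy \cite[Theorem 4.1]{ABKM}.
\item[(b)] If the permanent has constant-free circuits of polynomial size, in particular if $\VP=\VNP$, then the counting hierarchy lies in $\mathrm{P}/\mathrm{poly}$ \cite{Burgisser}.
\item[(c)] If a family of Boolean functions $\varphi$ has circuits of polynomial size, then the polynomials $\sum_{j\in\{0,1\}^p}\varphi(j)X_0^{j_0}\cdots X_{p-1}^{j_{p-1}}$ form a family in $\VNP$. This is Valiant's criterion; see \cite{Burgisser,KP}.
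\end{enumerate}

\subsection{Two lemmas on formal height}

\begin{defn}
The \emph{formal height} $\mu$ of the terms of a program is given by
\[
\mu(a_0)=0,\qquad\mu(a\pm b)=\max(\mu(a),\mu(b))+1,\qquad\mu(ab)=\mu(a)+\mu(b).
\]
The formal height of the program is that of its last term.
\end{defn}

For example, binary powering computes $2^e$ with formal height $e$. The first lemma removes subtraction at the price of adding a large offset. A result of this kind for polynomials is due to Hrube\v{s} \cite{Hrubes}.

\begin{lem}\label{lem-offset}
If $z\ge0$ has a program of length $l$ and formal height at most $e$, then $\tau_+(2^e+z)=O((l+1)\log(e+2))$.
\end{lem}

\begin{proof}
For $\beta<\alpha\le e$, the numbers $2^\alpha$ and $2^\alpha-2^\beta$ have chains of length $O(\log(e+2))$. This follows from the identities $2^{2j}-1=(2^j-1)(2^j+1)$ and $2^{j+1}-1=2(2^j-1)+1$.

Delete unused steps. For each term $a$ we compute, without subtraction, nonnegative integers $a^+,a^-,a^*$ such that
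\[
a=a^+-a^-,\qquad a^++a^-+a^*=2^{\mu(a)}.
\]
Quantities equal to zero are simply omitted. The term $a_0$ has the triple $(1,0,0)$. For a product take
\[
\bigl(a^+b^++a^-b^-,\ \ a^+b^-+a^-b^+,\ \ a^*2^{\mu(b)}+(a^++a^-)b^*\bigr).
\]
For a sum take
\[
\bigl(a^++b^+,\ \ a^-+b^-,\ \ a^*+b^*+|2^{\mu(a)}-2^{\mu(b)}|\bigr),
\]
and for a difference exchange $b^+$ and $b^-$ in this formula. Finally,
\[
2^e+z=2z^++z^*+(2^e-2^{\mu(z)}).\qedhere
\]
\end{proof}

The second lemma follows B\"urgisser's method \cite{Burgisser}, keeping track of the formal height.

\begin{lem}\label{lem-digits}
Suppose that $\VP=\VNP$. There is a polynomial $q$ with the following property. Let $A>0$ satisfy $\tau(A)\le m$, and let $B$ be the number formed by $b$ consecutive binary digits of $A$. Then $B$ has a program of length at most $q(m)$ and formal height at most $q(m)b$.
\end{lem}

\begin{proof}
Put $p=\lceil\log_2b\rceil\le m$. For $j\in\{0,1\}^p$, read as an integer, let $\varphi(j)$ be the $j$th digit of $B$. By (a) and (b), $\varphi$ has a Boolean circuit of size polynomial in $m$. By the hypothesis, the polynomial in (c) has a constant-free circuit whose size and formal degree are at most a polynomial $q_0(m)$. One polynomial serves for all $A$ and $B$, as we see by applying the hypothesis to a worst case for each $m$.

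Substitute $X_i=2^{2^i}$, which has formal height $2^i\le b$. The result is a program for $B$. By induction, a gate of formal degree $d$ and depth $l$ has formal height at most $d(b+l)$. So the program has formal height at most $q_0(m)(b+q_0(m))$.
\end{proof}

\subsection{Removing the offset}

We absorb the offset needed for the lower half of the digits into the upper half, and repeat.

\begin{proof}[Proof of Theorem~\ref{thm-val}]
Let $\tau(N)=t\ge1$, so that $N$ has at most $2^t$ binary digits. We consider positive integers of the form
\begin{equation}\label{eq-form}
n=\lfloor A/2^H\rfloor,\qquad A=N-2^{e_1}-\dots-2^{e_i},\qquad0\le i\le t,
\end{equation}
starting from $n=N$. Each such $A$ has $\tau(A)=O(t^2)$. Let the integer $q$ be the resulting bound from Lemma~\ref{lem-digits}; it is polynomial in $t$.

Suppose that $n$ has $L$ digits, and put $h=\lfloor L/2\rfloor$. If $h<100q$, Horner's rule gives $\tau_+(n)=O(q)$, and we stop.

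Otherwise write $n=2^hn_1+n_0$ with $0\le n_0<2^h$. Put $b=\lfloor h/(4q)\rfloor\ge h/(5q)$, and cut the digits of $n_0$ into at most $5q+1$ groups of at most $b$ digits. Thus $n_0=\sum_j2^{jb}B_j$, where each $B_j$ consists of consecutive digits of $A$. By Lemma~\ref{lem-digits}, $n_0$ has a program of length polynomial in $t$ and of formal height at most
\[
h+qb+5q\le e,\qquad\text{where } e=\lfloor3h/2\rfloor.
\]
By Lemma~\ref{lem-offset}, $\tau_+(2^e+n_0)$ is polynomial in $t$. Now
\[
n=2^hn'+(2^e+n_0),\qquad n'=n_1-2^{e-h}=\Bigl\lfloor\frac{A-2^{e+H}}{2^{H+h}}\Bigr\rfloor.
\]
We have $n'>0$, since $n_1\ge2^{h-1}$. Hence $\tau_+(n)$ exceeds $\tau_+(n')$ by at most a polynomial in $t$.

The number $n'$ has at most $\lceil L/2\rceil$ digits, so the process stops within $t$ rounds. Each round subtracts one more power of $2$, so every number met has the form \eqref{eq-form}. Adding up the rounds shows that $\tau_+(N)$ is bounded by a polynomial in $t$.
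\end{proof}

\end{document}
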